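\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dh}{D_t^{1/2}}
\DeclareMathOperator{\dv}{div}

\title[A direct proof for the singular-degenerate conormal problem]{A direct proof of well-posedness for the parabolic conormal problem with singular-degenerate heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fang and Phan on the $W^{1,p}$ solvability, $1<p<\infty$, of the non-homogeneous conormal problem for $\beta(x)u_t-\dv(\bA\nabla u)=\dv F$, where the weight $\beta$ may vanish or blow up. The known proof freezes $\beta$ by contradiction, through a weighted Aubin--Lions theorem. We instead regard a localized solution as a periodic function and expand it in a Fourier series in time. The weight can then be frozen in the same way as $\bA$, by one energy estimate and H\"older's inequality. Interior and boundary points are treated together, and only classical results are quoted.
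\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem setting and motivation}
Fix $T>0$ and a bounded connected open set $\Omega\subset\R^n$ of class $C^1$, with outer normal $\vec{\mathbf n}$. Put $\Omega_T=\Omega\times(0,T]$. This paper concerns the problem
\begin{equation}\label{main-eqn}
\left\{
\begin{aligned}
\beta(x)u_t-\dv(\bA(x,t)\nabla u)&=\dv F &&\text{in } \Omega_T,\\
(\bA\nabla u+F)\cdot\vec{\mathbf n}&=g &&\text{on } \partial\Omega\times(0,T),\\
u(\cdot,0)&=u_0 &&\text{in } \Omega.
\end{aligned}\right.
\end{equation}
The real matrix $\bA$ is measurable and need not be symmetric. For some $\nu\in(0,1)$ it obeys
\begin{equation}\label{ellip}
\bA\xi\cdot\xi\ge\nu|\xi|^2,\qquad |\bA\xi|\le\nu^{-1}|\xi|\qquad\text{for all }\xi\in\R^n.
\end{equation}
The heat capacity $\beta:\R^n\to[0,\infty)$ need not be bounded above or away from zero. Fang and Phan \cite{FP2} recently solved \eqref{main-eqn} in Sobolev spaces when the coefficients have small mean oscillation. Their proof is indirect, because freezing $\beta$ produces an error that the usual energy estimate does not control. Our purpose is to estimate this error directly.

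\subsection{Main result}
We write $(f)_E=\fint_Ef$, $\beta(E)=\int_E\beta$, $p'=p/(p-1)$, and
\[
n_0=\max\{n,2\},\qquad \mathcal E_\beta(x,r)=\Big(\fint_{B_r(x)}\beta^{n_0/2}\Big)^{2/n_0},\qquad \lambda_0=\|\beta\|_{L^{n_0/2}(\Omega)}.
\]
The weight is subject to the Muckenhoupt condition $[1/\beta]_{A_{1+2/n_0}}\le M_0$, that is,
\begin{equation}\label{beta-cond}
(1/\beta)_{B_r(x)}\,\mathcal E_\beta(x,r)\le M_0\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
For $z=(x,t)$ let $Q_{r,\beta}(z)=B_r(x)\times(t-r^2\mathcal E_\beta(x,r),t]$. The oscillations of the coefficients are measured by
\begin{align*}
[[\bA]]_{R_0}^2&=\sup_{z\in\Omega_T,\ r<R_0}\ \fint_{Q_{r,\beta}(z)\cap\Omega_T}|\bA-(\bA)_{B_r(x)\cap\Omega}|^2,\\
[[\beta]]_{R_0}^2&=\sup_{x\in\Omega,\ r<R_0}\ \frac1{\beta(B_r(x))}\int_{B_r(x)}|\beta-(\beta)_{B_r(x)}|^2\beta^{-1}.
\end{align*}
Here $(\bA)_{B_r(x)\cap\Omega}$ is an average in space only, so it is a function of time.

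The space $\W^{1,p}(\Omega_T,\beta)$ consists of the functions $u$ with $\beta u\in L^1_{\rm loc}$ and
\[
\|u\|_{\W^{1,p}(\Omega_T,\beta)}=\|u\|_{L^p((0,T),W^{1,p}(\Omega))}+\|\beta u_t\|_{L^p((0,T),W^{1,p'}(\Omega)^*)}<\infty.
\]
Such a function is a weak solution of \eqref{main-eqn} when
\begin{equation}\label{weak}
\int_{\Omega_T}\big[-\beta u\varphi_t+(\bA\nabla u+F)\cdot\nabla\varphi\big]=\int_\Omega\beta u_0\,\varphi(\cdot,0)+\int_0^T\!\!\int_{\partial\Omega}g\varphi
\end{equation}
for all $\varphi\in C^\infty(\overline\Omega\times[0,T])$ that are zero near $t=T$. We prove the following result, which is \cite[Theorem 1.1]{FP2}.

\begin{theorem}\label{main}
Given $p\in(1,\infty)$, $\nu\in(0,1)$ and $M_0\ge1$, one can find $\delta=\delta(n,\nu,p,M_0)>0$ with the following property. Assume \eqref{ellip}, \eqref{beta-cond}, and
\begin{equation}\label{small}
[[\bA]]_{R_0}+[[\beta]]_{R_0}<\delta\qquad\text{for some }R_0\in(0,1).
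\end{equation}
Then for all $F\in L^p(\Omega_T)^n$, $g\in L^p(\partial\Omega\times(0,T))$ and $u_0\in W^{1,p}(\Omega)$, problem \eqref{main-eqn} has exactly one weak solution $u\in\W^{1,p}(\Omega_T,\beta)$. It satisfies
\begin{equation}\label{main-est}
\|u\|_{\W^{1,p}(\Omega_T,\beta)}\le\bar N\Big(\lambda_0^{1/p}\|u_0\|_{W^{1,p}(\Omega)}+\|F\|_{L^p(\Omega_T)}+\|g\|_{L^p(\partial\Omega\times(0,T))}\Big)
\end{equation}
with $\bar N=\bar N(n,\nu,p,M_0,R_0,\Omega,T/\lambda_0)$.
\end{theorem}

\subsection{Literature review}
Regularity theory with Muckenhoupt weights goes back to Fabes, Kenig and Serapioni \cite{FKS}. Gradient estimates for elliptic equations with such weights were obtained in \cite{CMP} and \cite{BDGP}. From the latter we borrow the idea of applying the John--Nirenberg inequality to the logarithm of the weight.

For the operator in \eqref{main-eqn}, Fang and Phan treated the Dirichlet problem in \cite{FP1} and the conormal problem in \cite{FP2}. We keep their general scheme: cylinders whose height depends on $\beta$, comparison with a frozen equation, and the level-set method of Caffarelli and Peral \cite{CP}. We use that method in the stopping-time form of Acerbi and Mingione \cite{AM}. Our Lipschitz estimate for the frozen equation follows \cite[Proposition 4.1]{FP2}, which adapts an argument of Dong and Zhang \cite{DZ}.

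The fact that a parabolic operator controls half a time derivative by an energy argument is Kaplan's hidden coercivity \cite{Ka}; see \cite{AEN} for a weighted version. Higher integrability of this half derivative was proved by Auscher, Bortz, Egert and Saari \cite{ABES}. Lemma \ref{meyers} is a periodic variant of their result, which we prove by the perturbation argument of Meyers \cite{Me}. The work closest to ours in technique is that of Dong, Jung and Kim \cite{DJK}, which builds on \cite{JK}. There $\beta\equiv1$, and half derivatives handle an error $u_t\mathbf 1_E$ created by a rough boundary. We use them for the error created by freezing an unbounded or degenerate $\beta$.

\subsection{Main difficulty and our approach}
After rescaling, $\beta$ is close to $1$ in the mean, and $\bA$ is close to a matrix $\bB$ for which solutions of $v_t=\dv(\bB\nabla v)$ have locally bounded gradient. The equation for the difference $w$ of the two solutions contains the error $(\beta-1)v_t$. The energy of $v$ bounds $v_t$ only in a negative Sobolev norm, and $\beta$ has no derivatives. This is why \cite{FP1,FP2} pass to limits along sequences of weights and solutions.

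A direct estimate does hold if half of the time derivative is moved onto the test function. Lemma \ref{energy} gives
\[
\|\nabla w\|_{L^2}\le N\Big(\|F\|_{L^2}+\|(\bA-\bB)\nabla v\|_{L^2}+\big\||\beta-1|\beta^{-1/2}\Dh v\big\|_{L^2}\Big).
\]
The factor $|\beta-1|\beta^{-1/2}$ is exactly the quantity that $[[\beta]]_{R_0}$ measures. Since $v$ solves an \emph{unweighted} equation, $\nabla v$ and $\Dh v$ are integrable to some power above $2$. H\"older's inequality then makes both errors small. The nonlocality of $\Dh$ causes no trouble, because we first cut $u$ off and view it as a function on a torus.

This replaces the weighted Aubin--Lions theorem, the Caccioppoli estimates, the stability lemma and the contradiction argument of \cite{FP2}. We also need no quasi-metric, no self-improvement of Muckenhoupt weights and no separate interior theory. In particular, the local estimates \cite[Theorems 1.2 and 1.3]{FP2} are bypassed, and we do not reprove them. Besides standard facts on Sobolev spaces, interpolation and equations with smooth coefficients, we quote four classical results: those of John--Nirenberg, Moser, Marcinkiewicz and J.-L.~Lions. Each is stated where it is used.

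\subsection{Organization of the paper}
Section \ref{sec-weights} draws the needed consequences from the hypotheses on the coefficients. Section \ref{sec-local} proves the comparison estimate on a cube, and Section \ref{sec-global} deduces Theorem \ref{main}. Section \ref{sec-ex} is a remark on examples.

\section{Weighted parabolic cylinders and weighted inequalities}\label{sec-weights}

In this section and in Section \ref{sec-global} we assume \eqref{ellip}, \eqref{beta-cond} and \eqref{small}. The number $\delta\in(0,1)$ will be decreased finitely many times. Constants $N,N_0,N_1,\dots$ depend only on $n,\nu,M_0$, while $\bar N$ may also depend on $p,\delta,R_0,\Omega,T$.

We may suppose that $\lambda_0=1$. Indeed, passing to $u(x,\lambda_0t)$ and $\beta/\lambda_0$ preserves the hypotheses, replaces $T$ by $T/\lambda_0$, and multiplies every space-time norm in \eqref{main-est} by $\lambda_0^{-1/p}$.

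Let $B^*$ be a ball containing $B_1(x)$ for all $x\in\Omega$. By \eqref{beta-cond}, $\|\beta\|_{L^{n_0/2}(B^*)}\|1/\beta\|_{L^1(B^*)}\le\bar N$. The first factor is at least $1$, and the second is at least $|\Omega|^2/\beta(\Omega)\ge1/\bar N$. So both are bounded, and H\"older's inequality gives
\begin{equation}\label{size}
|E|^2/\bar N\le\beta(E)\le\bar N\qquad\text{for measurable }E\subset B^*.
\end{equation}

\subsection{Weighted parabolic cylinders}
Extend $\bA$ by the identity matrix for $t\notin(0,T]$. For $z=(x,t)\in\Omega\times\R$ put
\[
h(x,r)=r^2(\beta)_{B_r(x)},\qquad Q_r(z)=B_r(x)\times\big(t-h(x,r),\,t+h(x,r)\big).
\]
A radius is \emph{dyadic} if it is an integer power of $2$. Fix $L=2^{2n+8}\ge256n^2$, and assume $L^n\delta\le1/2$.

\begin{lemma}\label{cyl}
Let $z=(x,t)$ and $z'=(x',t')$ lie in $\Omega\times\R$, let $0<r<R_0$, and put $B=B_r(x)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
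\item We have $\fint_B|\log(\beta/(\beta)_B)|\le\delta$. Every ball $B'\subset B$ of radius at least $r/L$ satisfies $\frac12\le(\beta)_{B'}/(\beta)_B\le2$. In particular, $\frac18h(x,r)\le h(x,r/2)\le\frac12h(x,r)$.
\item If $r'\le r<R_0/4$ are dyadic and $Q_{r'}(z')$ meets $Q_r(z)$, then $Q_{r'}(z')\subset Q_{4r}(z)$.
\item We have $\int_{Q_r(z)\cap(\Omega\times\R)}|\bA-(\bA)_{B\cap\Omega}|^2\le M_0\delta^2|Q_r(z)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\sigma=\beta/(\beta)_B$, condition \eqref{small} says that $\fint_B(\sigma-1)^2/\sigma\le\delta^2$. Since $|\log\sigma|\le|\sigma-1|/\sqrt\sigma$ and $(\sigma)_B=1$, the Cauchy--Schwarz inequality bounds both $\fint_B|\log\sigma|$ and $\fint_B|\sigma-1|$ by $\delta$. Hence $|(\sigma)_{B'}-1|\le L^n\delta\le1/2$.

(ii) Both $B_r(x)$ and $B_r(x')$ lie in $B_{4r}(x)$. By (i), $h(x,r)$ and $h(x',r')\le h(x',r)$ are at most $h(x,4r)/8$. Thus $h(x,r)+2h(x',r')<h(x,4r)$.

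(iii) H\"older's inequality and \eqref{beta-cond} give $h(x,r)\le r^2\mathcal E_\beta(x,r)\le M_0h(x,r)$. So $Q_r(z)\cap\Omega_T$ is covered by at most two cylinders $Q_{r,\beta}(x,t_j)$ with $t_j\in(0,T]$, each of measure at most $M_0|Q_r(z)|/2$. Apply \eqref{small} to each of them. Outside $\Omega_T$ the integrand is zero.
\end{proof}

Part (ii) gives the Vitali property. From any family of cylinders with dyadic radii below $R_0/4$, select maximal disjoint subfamilies in order of decreasing radius. The selected cylinders $Q_{r_j}(z_j)$ are disjoint, and the $Q_{4r_j}(z_j)$ cover the family. By (i), $|Q_{4r}(z)|\le N|Q_r(z)|$, and $Q_r(z)$ shrinks to $z$ along dyadic radii. The usual proof of Lebesgue's differentiation theorem therefore applies to these cylinders.

\subsection{Local coordinates and weighted inequalities}\label{charts}
As $\Omega$ is of class $C^1$, there is a dyadic $r_0=r_0(\Omega,\delta,R_0)<R_0/L$ with the following property. Each boundary point can be sent to the origin by a rigid motion after which
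\[
\Omega\cap B_{Lr_0}(0)=\{x_n>\phi(x')\}\cap B_{Lr_0}(0),\qquad \phi\in C^1,\quad\phi(0)=0,\quad|\nabla\phi|\le\delta.
\]
Here and below $x=(x',x_n)$. Rigid motions do not affect our hypotheses.

Write $K_a=(-a,a)^n$. To $x_0\in\Omega$ and $0<r\le r_0$ we attach a length $\rho$ and a map $\Psi$ on $K_\pi$.
\begin{itemize}[leftmargin=*]
\item \emph{Interior case:} $\operatorname{dist}(x_0,\partial\Omega)\ge7nr$. Put $\rho=2r$ and $\Psi(y)=x_0+\rho y$.
\item \emph{Boundary case:} $\operatorname{dist}(x_0,\partial\Omega)<7nr$. In the above coordinates at a nearest boundary point, put $\rho=16nr$ and $\Psi(y)=(\rho y',\,\rho|y_n|+\phi(\rho y'))$.
\end{itemize}
The second map flattens the boundary and reflects across it in one step. In both cases $\Psi$ is $2\rho$-Lipschitz and at most two-to-one, $|\det D\Psi|=\rho^n$ a.e., and $\Psi(y)\in\Omega$ whenever $y_n\ne0$. Moreover,
\begin{equation}\label{incl}
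\Omega\cap B_r(x_0)\subset\Psi(K_1),\qquad\Psi(K_\pi)\subset B_{Lr}(x_0).
\end{equation}
For a positive function $\sigma$ let $\Theta_\sigma=|\sigma-1|\sigma^{-1/2}$, so that $\sigma+\sigma^{-1}=2+\Theta_\sigma^2$.

\begin{lemma}\label{JN}
Let $q\ge1$, $b=(\beta)_{B_{Lr}(x_0)}$ and $\tilde\beta=b^{-1}\beta\circ\Psi$. If $\delta\le\delta(n,q)$, then $\|\Theta_{\tilde\beta}\|_{L^{2q}(K_\pi)}\le Nq\delta$.
\end{lemma}

\begin{proof}
Put $\ell=\log\tilde\beta$. By \eqref{incl} and Lemma \ref{cyl}(i), $\|\ell\|_{L^1(K_\pi)}\le N\delta$. A cube of side $a$ in $K_\pi$ is mapped by $\Psi$ into a ball centered in $\Omega$ of radius $2\rho\sqrt n\,a\le Lr$. Hence the mean oscillation of $\ell$ on every such cube is at most $N\delta$, again by Lemma \ref{cyl}(i).

The John--Nirenberg inequality \cite{JN} states that $\fint_K\exp(c|\ell-(\ell)_K|/M)\le N(n)$, with $c=c(n)>0$, if $\ell$ has mean oscillation at most $M$ on all subcubes of a cube $K$. Thus $\int_{K_\pi}e^{|\ell|/(N_1\delta)}\le N$ for some $N_1=N_1(n)$. Assume $\kappa=qN_1\delta\le1$. By convexity,
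\[
\Theta_{\tilde\beta}=2\sinh(|\ell|/2)\le2\kappa\sinh(|\ell|/(2\kappa))\le\kappa e^{|\ell|/(2\kappa)}.
\]
Raise this to the power $2q$ and integrate.
\end{proof}

\begin{corollary}
If $\delta\le\delta(n)$, then for $1<p<\infty$, $\varphi\in W^{1,p}(\Omega)$ and $\psi\in W^{1,p'}(\Omega)$,
\begin{gather}
\int_\Omega\beta|\varphi\psi|\le\bar N\|\varphi\|_{W^{1,p}(\Omega)}\|\psi\|_{W^{1,p'}(\Omega)},\label{product}\\
\|\varphi\|_{W^{1,p}(\Omega)}\le\bar N\Big(\|\nabla\varphi\|_{L^p(\Omega)}+\Big|\int_\Omega\beta\varphi\Big|\Big).\label{poinc}
\end{gather}
\end{corollary}

\begin{proof}
Cover $\Omega$ by finitely many balls $B_{r_0}(x_0)$ with $x_0\in\Omega$. Lemma \ref{JN} with $q=n$, together with \eqref{size} and \eqref{incl}, gives $\|\beta\|_{L^n(\Omega)}\le\bar N$. Now \eqref{product} follows from the embedding $W^{1,1}(\Omega)\subset L^{n/(n-1)}(\Omega)$ applied to $\varphi\psi$. Next, apply \eqref{product} to $\varphi-(\varphi)_\Omega$ and $1$. By Poincar\'e's inequality, $\beta(\Omega)|(\varphi)_\Omega|\le|\int_\Omega\beta\varphi|+\bar N\|\nabla\varphi\|_{L^p(\Omega)}$. With \eqref{size}, this proves \eqref{poinc}.
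\end{proof}

\section{Regularity estimates on a cube}\label{sec-local}

This section is independent of the previous one, and $N=N(n,\nu)$. Let $\cC_a=K_a\times(-a,a)$. We identify functions on $\cC_\pi$ with functions on the torus $\TT^{n+1}$, where $\TT=\R/2\pi\Z$, and write $\|\cdot\|_r$ for the norm of $L^r(\cC_\pi)$. The frequencies dual to $(x,t)$ are $(\xi,\tau)\in\Z^n\times\Z$, and $\Dh$ is the multiplier $|\tau|^{1/2}$. Solutions are assumed to be square integrable together with their spatial gradients.

\subsection{Estimates for simple equations}
Let $\bS$ be the reflection $(x',x_n)\mapsto(x',-x_n)$. Let $\bar\bA(t)=(\bar a_{ij}(t))$ be smooth on $(-\pi,\pi)$ and satisfy \eqref{ellip}. A \emph{model matrix} is one of the following:
\[
\text{interior case: }\ \bB=\bar\bA(t);\qquad
\text{boundary case: }\ \bB=\begin{cases}\bar\bA(t),&x_n>0,\\ \bS\bar\bA(t)\bS,&x_n<0.\end{cases}
\]
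No constant will depend on the derivatives of $\bar\bA$.

\begin{lemma}\label{lip}
Let $\bB$ be a model matrix and let $v_t=\dv(\bB\nabla v)$ in $\cC_2$. In the boundary case assume that $v$ is even in $x_n$. Then $\|\nabla v\|_{L^\infty(\cC_1)}\le N\|\nabla v\|_{L^2(\cC_2)}$.
\end{lemma}

\begin{proof}
We use Moser's estimate \cite[Chapter VI]{Li}: for measurable coefficients satisfying \eqref{ellip}, a nonnegative subsolution $w$ in $\cC_{a'}$ obeys $\sup_{\cC_a}w\le N(n,\nu,a,a')\|w\|_{L^2(\cC_{a'})}$ when $a<a'$.

Suppose $\|\nabla v\|_{L^2(\cC_2)}\le1$. If $\bB$ does not depend on $x_j$, the difference quotients of $v$ in $x_j$ solve the same equation, so $|D_jv|\le N$ in $\cC_{3/2}$. Only $D_nv$ in the boundary case remains.

Being even, $v$ solves the homogeneous conormal problem for $\bar\bA(t)$ in $\cC_2\cap\{x_n>0\}$. As $\bar\bA$ is smooth, $v$ is smooth up to $\{x_n=0\}$, where $\bar a_{nn}D_nv=-\sum_{j<n}\bar a_{nj}D_jv$. Thus $|D_nv|<N_1$ on $\cC_{3/2}\cap\{x_n=0\}$ for some $N_1$. The function $(|D_nv|-N_1)_+\mathbf 1_{\{x_n>0\}}$ vanishes near this set, so it is a subsolution for $\bar\bA(t)$ in all of $\cC_{3/2}$. Apply Moser's estimate to it.
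\end{proof}

The next lemma holds for arbitrary measurable coefficients. Put $s_0=2+\frac4{3n+2}$.

\begin{lemma}\label{meyers}
There is $s=s(n,\nu)\in(2,s_0]$ with the following property. Let $\bB$ satisfy \eqref{ellip}, let $G\in L^s(\TT^{n+1})^n$, and let $f\in L^2(\TT^{n+1})$ have mean zero. Then the equation
\[
v_t=\dv(\bB\nabla v+G)+f\quad\text{on }\TT^{n+1}
\]
has a unique solution of mean zero, and $\|\nabla v\|_s+\|\Dh v\|_s\le N(\|G\|_s+\|f\|_2)$.
\end{lemma}

\begin{proof}
Let $\mu=\nu^{-3}$, so that $|\bB-\mu I|\le\mu\sqrt{1-\nu^4}$ by \eqref{ellip}. Let $P$ be the inverse of $\partial_t-\mu\Delta$ on distributions of mean zero. The equation is equivalent to
\begin{equation}\label{fixed}
v=P\dv\big((\bB-\mu I)V+G\big)+Pf,\qquad V=\nabla v.
\end{equation}
The operators $\nabla P\dv$ and $\Dh P\dv$ have symbols
\[
\frac{-\xi\otimes\xi}{i\tau+\mu|\xi|^2}\qquad\text{and}\qquad\frac{i|\tau|^{1/2}\xi}{i\tau+\mu|\xi|^2}.
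\]
These are continuous off the origin and bounded, and they remain bounded under repeated application of $\tau\partial_\tau$ and $\xi_j\partial_{\xi_j}$. By the Marcinkiewicz theorem, transferred to the torus \cite{Gr}, any such symbol is a multiplier of $L^r(\TT^{n+1})$ for $1<r<\infty$. The symbols of $\nabla P$ and $\Dh P$ are at most $N(|\xi|+|\tau|)^{-1/2}$ on the lattice. So these two operators map $L^2$ into $H^{1/2}(\TT^{n+1})\subset L^{2+2/n}\subset L^{s_0}$.

The norm of $\mu\nabla P\dv$ on $L^2$ is at most $1$. By Riesz--Thorin interpolation, its norm on $L^s$ is less than $(1-\nu^4)^{-1/2}$ for some $s\in(2,s_0]$. The gradient of the right side of \eqref{fixed} is then a contraction in $V$, both on $L^2$ and on $L^s$. This gives existence, uniqueness and the bound for $\nabla v$. Applying $\Dh$ to \eqref{fixed} gives the other bound.
\end{proof}

Fix this $s$ and define $q$ by $1/q+1/s=1/2$. Since $W^{1,2}(K_\pi)\subset L^{s}(K_\pi)$, multiplication by a function in $L^q(K_\pi)$ maps $W^{1,2}(K_\pi)$ into $L^2(K_\pi)$. This justifies the test functions used below.

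\subsection{Energy estimates}
The following lemma is the key to the proof. Its constant does not depend on $\beta$.

\begin{lemma}\label{energy}
Let $\beta\in L^q(K_\pi)$ be positive a.e., let $\bA$ satisfy \eqref{ellip}, and let $k$ and $G$ be square integrable. If
\[
\partial_t(\beta w+k)=\dv(\bA\nabla w+G)\quad\text{on }\TT^{n+1},
\]
then $\|\nabla w\|_2\le N\big(\|G\|_2+\|\beta^{-1/2}\Dh k\|_2\big)$.
\end{lemma}

\begin{proof}
Put $H=\bA\nabla w+G$. Let $w_\tau(x),k_\tau(x),H_\tau(x)$ be the Fourier coefficients in time, with respect to $e^{i\tau t}/\sqrt{2\pi}$. As $\beta$ does not depend on $t$, we have $i\tau(\beta w_\tau+k_\tau)=\dv H_\tau$. Testing with $\overline{w_\tau}$ on $\TT^n$ gives
\begin{equation}\label{mode}
i\tau\int\beta|w_\tau|^2+\int H_\tau\cdot\nabla\overline{w_\tau}=-i\tau\int k_\tau\overline{w_\tau}.
\end{equation}
Set
\[
X=\|\nabla w\|_2,\qquad Y^2=\sum_\tau|\tau|\int\beta|w_\tau|^2,\qquad Z^2=\sum_\tau|\tau|\int\beta^{-1}|k_\tau|^2.
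\]
Then $Z=\|\beta^{-1/2}\Dh k\|_2$, which we may assume finite. Take imaginary parts in \eqref{mode}, absorb by means of $2|k_\tau w_\tau|\le\beta|w_\tau|^2+\beta^{-1}|k_\tau|^2$, and then sum over $\tau$. The result is $Y^2\le2\|H\|_2X+Z^2$, so $Y\le N(X+\|G\|_2+Z)$. Summing the real parts gives $\int_{\TT^{n+1}}H\cdot\nabla w\le YZ$. Therefore
\[
\nu X^2\le\|G\|_2X+N(X+\|G\|_2+Z)Z,
\]
and Young's inequality finishes the proof.
\end{proof}

To cut a solution off we need a Sobolev--Poincar\'e inequality.

\begin{lemma}\label{SP}
Let $\|\Theta_\beta\|_{L^{2q}(K_\pi)}\le1$, and let $\partial_t(\beta u)=\dv H$ in $\cC_\pi$. Then for some constant $c$,
\[
\|u-c\|_{L^{s_0}(\cC_3)}\le N(\|\nabla u\|_2+\|H\|_2).
\]
\end{lemma}

\begin{proof}
The hypothesis bounds $\beta$ and $1/\beta$ in $L^q(K_\pi)$. Suppose $\|\nabla u\|_2+\|H\|_2\le1$. Integrating the equation in time, we find that for $t,t'$ outside a null set, $w=u(\cdot,t)-u(\cdot,t')$ satisfies $\|\beta w\|_{W^{-1,2}(K_\pi)}\le N$. Fix such a $t'$ with $\|\nabla u(\cdot,t')\|_{L^2(K_\pi)}\le1$, and put $m(t)=1+\|\nabla u(\cdot,t)\|_{L^2(K_\pi)}$.

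Take $\eta\in C_0^\infty(K_\pi)$ equal to $1$ on $K_3$, and pair $\beta w$ with $\eta^2w$. By the Cauchy--Schwarz and Poincar\'e inequalities,
\[
\|w\|_{L^1(K_3)}^2\le N\int_{K_\pi}\beta\eta^2w^2\le N\|w\|_{W^{1,2}(K_\pi)}\le N\big(m(t)+\|w\|_{L^1(K_3)}\big).
\]
Hence $\|w\|_{L^1(K_3)}\le Nm(t)^{1/2}$ and $\|w\|_{W^{1,2}(K_\pi)}\le Nm(t)$. The Gagliardo--Nirenberg inequality, with $\theta=\frac{3n}{3n+4}$, yields
\[
\|w\|_{L^{s_0}(K_3)}\le N\|w\|_{W^{1,2}(K_3)}^\theta\|w\|_{L^1(K_3)}^{1-\theta}\le Nm(t)^{(1+\theta)/2}=Nm(t)^{2/s_0}.
\]
Raise this to the power $s_0$ and integrate in $t$. Finally, if $c$ is the mean of $u(\cdot,t')$ on $K_3$, Sobolev's inequality gives $\|u(\cdot,t')-c\|_{L^{s_0}(K_3)}\le N$.
\end{proof}

\subsection{The approximation estimate}

\begin{proposition}\label{approx}
Let $\bA$ satisfy \eqref{ellip}, let $\bB$ be a model matrix, and suppose that
\[
\|\Theta_\beta\|_{L^{2q}(K_\pi)}+\|\bA-\bB\|_q\le\epsilon\le1.
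\]
Let $\partial_t(\beta u)=\dv(\bA\nabla u+F)$ in $\cC_\pi$, and put $E=\|\nabla u\|_2+\|F\|_2$. In the boundary case assume that $u$ and $\beta$ are even in $x_n$, $\bA(\bS x,t)=\bS\bA(x,t)\bS$, and $F(\bS x,t)=\bS F(x,t)$. Then there is a function $v$ with
\[
\|\nabla v\|_{L^\infty(\cC_1)}\le NE,\qquad\|\nabla u-\nabla v\|_{L^2(\cC_1)}\le N(\epsilon E+\|F\|_2).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{SP} we may subtract a constant so that $\|u\|_{L^s(\cC_3)}\le NE$. Take $\zeta\in C_0^\infty(\cC_3)$, even in $x_n$ and equal to $1$ on $\cC_2$. On $\TT^{n+1}$ we have
\[
\partial_t(\beta\zeta u)=\dv\big(\bA\nabla(\zeta u)+\zeta F+G\big)+f,
\]
where
\[
G=-u\bA\nabla\zeta,\qquad f=\beta u\zeta_t-(\bA\nabla u+F)\cdot\nabla\zeta.
\]
Testing with $1$ shows that $f$ has mean zero. Since $\|\beta\|_{L^q(K_\pi)}\le N$, we have $\|G\|_s+\|f\|_2\le NE$. Lemma \ref{meyers} provides $v$ with
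\[
v_t=\dv(\bB\nabla v+G)+f,\qquad\|\nabla v\|_s+\|\Dh v\|_s\le NE.
\]
In the boundary case $v$ is even in $x_n$, by uniqueness. As $G$ and $f$ vanish in $\cC_2$, Lemma \ref{lip} gives the first estimate.

The difference $w=\zeta u-v$ satisfies
\[
\partial_t\big(\beta w+(\beta-1)v\big)=\dv\big(\bA\nabla w+(\bA-\bB)\nabla v+\zeta F\big).
\]
By Lemma \ref{energy} and H\"older's inequality,
\[
\|\nabla w\|_2\le N\big(\|F\|_2+\|\bA-\bB\|_q\|\nabla v\|_s+\|\Theta_\beta\|_q\|\Dh v\|_s\big)\le N(\|F\|_2+\epsilon E).\qedhere
\]
\end{proof}

\section{Global regularity estimates and proof of Theorem \ref{main}}\label{sec-global}

We return to the setting of Section \ref{sec-weights}. Let $q$ be the exponent of Section \ref{sec-local} for the ellipticity constant $\nu/4$, and put $\gamma=\delta^{2/q}$. We first rewrite Proposition \ref{approx} in the original variables.

\begin{lemma}\label{local}
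Let $\delta\le\delta(n,\nu,M_0)$. Suppose that $u\in L^2_{\rm loc}(\R,W^{1,2}(\Omega))$ and $F\in L^2(\Omega\times\R)^n$ satisfy
\begin{equation}\label{line}
\int_{\Omega\times\R}\big[-\beta u\varphi_t+(\bA\nabla u+F)\cdot\nabla\varphi\big]=0\qquad\text{for all }\varphi\in C_c^1(\overline\Omega\times\R).
\end{equation}
Extend $\nabla u$ and $F$ by zero outside $\Omega\times\R$, and put $\Phi=|\nabla u|^2+\gamma^{-2}|F|^2$. If $z_0\in\Omega\times\R$, $r\le r_0$, $\lambda>0$ and $(\Phi)_{Q_{Lr}(z_0)}\le\lambda^2$, then
\[
\int_{Q_r(z_0)}(|\nabla u|-N_0\lambda)_+^2\le N\gamma^2\lambda^2|Q_r(z_0)|,\qquad N_0=N_0(n,\nu,M_0)\ge1.
\]
\end{lemma}

\begin{proof}
Write $z_0=(x_0,t_0)$, and take $\rho,\Psi,b,\tilde\beta$ from Subsection \ref{charts}. Put $J=\rho^{-1}D\Psi$ and $\Pi(y,t)=(\Psi(y),t_0+\rho^2bt)$. By \eqref{incl} and Lemma \ref{cyl}(i),
\[
Q_r(z_0)\cap(\Omega\times\R)\subset\Pi(\cC_1),\qquad\Pi(\cC_\pi)\subset Q_{Lr}(z_0),
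\]
and the Jacobian $\rho^{n+2}b$ of $\Pi$ is comparable to the measures of both cylinders. Define
\[
\tilde u=\rho^{-1}u\circ\Pi,\qquad\tilde\bA=J^{-1}(\bA\circ\Pi)(J^{-1})^\top,\qquad\tilde F=J^{-1}F\circ\Pi.
\]
Then $\partial_t(\tilde\beta\tilde u)=\dv(\tilde\bA\nabla\tilde u+\tilde F)$ in $\cC_\pi$. In the boundary case this holds because the restriction of a test function to either half of $\cC_\pi$ is carried by $\Pi$ to a test function for \eqref{line}. The symmetries required in Proposition \ref{approx} follow from $\Psi\circ\bS=\Psi$. Since $|J|,|J^{-1}|\le2$, the matrix $\tilde\bA$ satisfies \eqref{ellip} with $\nu/4$.

Form $\bB$ from $\bar\bA(t)=(\bA)_{B_{Lr}(x_0)\cap\Omega}(t_0+\rho^2bt)$. We have $J=I$ in the interior case, and $|J^{-1}-I|\le\delta$ for $y_n>0$ in the boundary case. So Lemma \ref{cyl}(iii) gives $\|\tilde\bA-\bB\|_2\le N\delta$. This remains true after a sufficiently fine mollification of $\bar\bA$, which makes $\bB$ a model matrix. Both matrices are bounded, hence $\|\tilde\bA-\bB\|_q\le N\gamma$.

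By this and Lemma \ref{JN}, Proposition \ref{approx} applies with $\epsilon=N\gamma$ once $\delta$ is small. The hypothesis on $\Phi$ gives $\|\nabla\tilde u\|_2\le N\lambda$ and $\|\tilde F\|_2\le N\gamma\lambda$. Therefore $|\nabla v|\le N\lambda$ in $\cC_1$ and $\|\nabla\tilde u-\nabla v\|_{L^2(\cC_1)}\le N\gamma\lambda$. Since $|\nabla u|\circ\Pi\le2|\nabla v|+2|\nabla\tilde u-\nabla v|$, changing variables back proves the lemma.
\end{proof}

Call $u\in L^p((0,T),W^{1,p}(\Omega))$ a \emph{$p$-solution with source $F$} if it satisfies \eqref{weak} with $g=0$ and $u_0=0$. Test functions that depend only on $t$ show that $\int_\Omega\beta u(\cdot,t)=0$ for a.e.\ $t$. By \eqref{poinc}, therefore,
\begin{equation}\label{zero-mean}
\|u\|_{L^p((0,T),W^{1,p}(\Omega))}\le\bar N\|\nabla u\|_{L^p(\Omega_T)}.
\end{equation}

\begin{proposition}\label{Lp}
Let $p\ge2$ and $\delta\le\delta(n,\nu,p,M_0)$. For each $F\in L^p(\Omega_T)^n$ there is a $p$-solution $u$ with source $F$, depending linearly on $F$, such that $\|\nabla u\|_{L^p(\Omega_T)}\le\bar N\|F\|_{L^p(\Omega_T)}$.
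\end{proposition}

\begin{proof}
We recall the theorem of Lions \cite[Chapter 3]{LM}. Let $V\subset H$ be a dense continuous embedding of separable Hilbert spaces. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $a(t;v,v)+\|v\|_H^2\ge c\|v\|_V^2$ for some $c>0$. For $f\in L^2((0,\infty),V^*)$, the problem $u'+a(t;u,\cdot)=f$, $u(0)=0$, has a unique solution in $L^2_{\rm loc}([0,\infty),V)\cap C([0,\infty),H)$, and
\[
\tfrac12\|u(t)\|_H^2+\int_0^ta(\cdot\,;u,u)=\int_0^t\langle f,u\rangle.
\]
By \eqref{product} and \eqref{poinc}, this applies to $V=W^{1,2}(\Omega)$, $H=L^2(\Omega,\beta\,dx)$ and $a(t;u,v)=\int_\Omega\bA\nabla u\cdot\nabla v$. Extend $F$ by zero, take $\langle f,v\rangle=-\int_\Omega F\cdot\nabla v$, and put $u=0$ for $t<0$. We obtain a $2$-solution that satisfies \eqref{line} and $\nu\|\nabla u\|_{L^2}\le\|F\|_{L^2}$. Here and in the rest of this proof, norms are taken over $\Omega\times\R$. This settles $p=2$, so let $p>2$.

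With $\Phi$ as in Lemma \ref{local}, put $\lambda_*^2=\|\Phi\|_{L^1}/\inf_z|Q_{r_0/4}(z)|$. By \eqref{size}, $\lambda_*\le\bar N\|F\|_{L^2}$. Fix $\lambda>\lambda_*$. For a.e.\ $z$ with $|\nabla u(z)|>\lambda$, there is a largest dyadic $r\le Lr_0$ such that $(\Phi)_{Q_r(z)}>\lambda^2$. The choice of $\lambda_*$ forces $r<r_0/4$. By maximality $(\Phi)_{Q_{4Lr}(z)}\le\lambda^2$, so Lemma \ref{local} applies to $Q_{4r}(z)$.

Select disjoint cylinders $Q_j$ among these $Q_r(z)$ by the Vitali property. Then
\[
\int_{\{|\nabla u|>2N_0\lambda\}}|\nabla u|^2\le4\int(|\nabla u|-N_0\lambda)_+^2\le N\gamma^2\sum_j\lambda^2|Q_j|.
\]
In the inequality $\lambda^2|Q_j|<\int_{Q_j}\Phi$, the values $|\nabla u|\le\lambda/2$ and $|F|\le\gamma\lambda/2$ together contribute at most $\lambda^2|Q_j|/2$. Hence
\begin{equation}\label{level}
\int_{\{|\nabla u|>2N_0\lambda\}}|\nabla u|^2\le N_2\gamma^2\int_{\{|\nabla u|>\lambda/2\}}|\nabla u|^2+N_2\int_{\{|F|>\gamma\lambda/2\}}|F|^2.
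\end{equation}
For $\lambda\le\lambda_*$ we bound the left side of \eqref{level} by $\|\nabla u\|_{L^2}^2$. Multiply by $(p-2)\lambda^{p-3}$ and integrate over $0<\lambda<m$. For the finite quantity $I_m=\int|\nabla u|^2\min\{|\nabla u|,m\}^{p-2}$, Fubini's theorem gives
\[
(2N_0)^{2-p}I_m\le2^{p-2}N_2\gamma^2I_m+\bar N\|F\|_{L^p}^p+\lambda_*^{p-2}\|\nabla u\|_{L^2}^2.
\]
Choose $\delta$ so that $(4N_0)^{p-2}N_2\gamma^2\le1/2$, absorb, and let $m\to\infty$. As $\|F\|_{L^2}\le\bar N\|F\|_{L^p}$, we get $\|\nabla u\|_{L^p}\le\bar N\|F\|_{L^p}$. Since $u$ has weighted mean zero, \eqref{poinc} shows that it is a $p$-solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Proposition \ref{Lp} for the exponent $\max\{p,p'\}$. That proposition used only two properties of $\bA$, namely \eqref{ellip} and Lemma \ref{cyl}(iii). The matrix $\bA(x,T-t)^\top$ has both. After reversing time, the proposition therefore also applies to the adjoint problem
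\begin{equation}\label{adjoint}
\int_{\Omega_T}\big[\beta w\psi_t+(\bA^\top\nabla w+G)\cdot\nabla\psi\big]=0\qquad\text{for all smooth $\psi$ that are zero near }t=0.
\end{equation}

\smallskip
\emph{Step 1: a duality identity.} Let $u$ be any $p$-solution with source $F\in L^p$. Let $w\in L^{p'}((0,T),W^{1,p'}(\Omega))$ satisfy \eqref{adjoint} with $G\in L^{p'}$. We claim that
\begin{equation}\label{dual}
\int_{\Omega_T}\nabla u\cdot G=\int_{\Omega_T}F\cdot\nabla w.
\end{equation}
Take mollifiers $\omega_\epsilon\in C_0^\infty(0,\epsilon)$ and put
\[
\varphi(t)=\int_0^T\omega_\epsilon(t'-t)w(t')\,dt',\qquad\psi(t')=\int_0^T\omega_\epsilon(t'-t)u(t)\,dt.
\]
These vanish near $T$ and near $0$, respectively. By \eqref{product} and density, they are admissible in \eqref{weak} and \eqref{adjoint}. The terms $-\int\beta u\varphi_t$ and $\int\beta w\psi_t$ are both equal to $\iint\omega_\epsilon'(t'-t)\int_\Omega\beta u(t)w(t')\,dx\,dt\,dt'$. Subtracting the two identities and letting $\epsilon\to0$ gives \eqref{dual}.

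\smallskip
\emph{Step 2: existence for $p<2$ when $g=0$ and $u_0=0$.} For $F\in L^2(\Omega_T)^n$, Proposition \ref{Lp} gives a $2$-solution $u$, which is also a $p$-solution. For each $G\in L^{p'}(\Omega_T)^n$, it gives a solution of \eqref{adjoint} with $\|\nabla w\|_{L^{p'}}\le\bar N\|G\|_{L^{p'}}$. By \eqref{dual}, $\|\nabla u\|_{L^p}\le\bar N\|F\|_{L^p}$. By linearity, \eqref{zero-mean} and density, Proposition \ref{Lp} extends to the exponent $p$. The same argument applies to the adjoint problem.

\smallskip
\emph{Step 3: uniqueness.} The difference $u$ of two solutions of \eqref{main-eqn} is a $p$-solution with source $0$. We now know that \eqref{adjoint} is solvable for every $G\in L^{p'}(\Omega_T)^n$. So \eqref{dual} gives $\nabla u=0$, and \eqref{zero-mean} gives $u=0$.

\smallskip
\emph{Step 4: general data.} For $\varphi\in L^{p'}((0,T),W^{1,p'}(\Omega))$ let $\varphi_\beta(t)=\beta(\Omega)^{-1}\int_\Omega\beta\varphi(\cdot,t)$. By the trace theorem and \eqref{poinc},
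\[
\Big|\int_0^T\!\!\int_{\partial\Omega}g(\varphi-\varphi_\beta)\Big|\le\bar N\|g\|_{L^p}\|\nabla\varphi\|_{L^{p'}(\Omega_T)}.
\]
By the Hahn--Banach theorem, the integral on the left equals $\int_{\Omega_T}F_g\cdot\nabla\varphi$ for a field $F_g$ with $\|F_g\|_{L^p}\le\bar N\|g\|_{L^p}$. Let $u_1$ be the $p$-solution with source $F+\bA\nabla u_0-F_g$, and set
\[
u(x,t)=u_1(x,t)+u_0(x)+\frac1{\beta(\Omega)}\int_0^t\!\!\int_{\partial\Omega}g.
\]
For this $u$, the left side of \eqref{weak} equals
\[
\int_{\Omega_T}F_g\cdot\nabla\varphi+\int_\Omega\beta u_0\,\varphi(\cdot,0)+\int_0^T\!\!\int_{\partial\Omega}g\varphi_\beta,
\]
which is its right side. The bound for $u_1$ and \eqref{size} show that $\|u\|_{L^p((0,T),W^{1,p}(\Omega))}$ is at most the right side of \eqref{main-est}. Finally, \eqref{weak} and the trace theorem give
\[
\|\beta u_t\|_{L^p((0,T),W^{1,p'}(\Omega)^*)}\le\bar N\big(\|\nabla u\|_{L^p}+\|F\|_{L^p}+\|g\|_{L^p}\big).
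\]
Thus $u\in\W^{1,p}(\Omega_T,\beta)$ and \eqref{main-est} holds.
\end{proof}

\section{A remark on admissible weights}\label{sec-ex}

\begin{remark}
Expanding the square in the definition of $[[\beta]]_{R_0}$ gives
\[
[[\beta]]_{R_0}^2=\sup_{x\in\Omega,\ r<R_0}(\beta)_{B_r(x)}(1/\beta)_{B_r(x)}-1\le[1/\beta]_{A_{1+2/n_0}}-1.
\]
Let $\beta=e^{\alpha\ell}$ with $\ell\in\mathrm{BMO}(\R^n)$. By the John--Nirenberg inequality, the right side tends to $0$ as $\alpha\to0$. So Theorem \ref{main} covers these weights for small $|\alpha|$. The choice $\ell=\log|x|$ gives the power weights of \cite[Section 6]{FP2}.
\end{remark}

\end{document}
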